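\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\vfi}{\varphi}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\trn}[1]{\left\|#1\right\|_{\mathfrak S_1}}

\begin{document}

\title[Dynamical BEC formation via a normal-ordered hierarchy]{Dynamical BEC formation and vanishing entropy for trapped bosons via a normal-ordered hierarchy and elementary averaging}
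\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Mezher have shown that trapped bosons coupled to a quantized radiation field condense into the ground state $\chi_0$ of the trap, even from mixed initial states, when the mean-field, weak-coupling and long-time limits are taken in this order. The limiting one-particle density matrix $\kappa_T$ satisfies
\[
\lim_{T\to\infty}\trn{\kappa_T-\proj{\chi_0}}=0,
\qquad \lim_{T\to\infty}S(\kappa_T)=0 .
\]
We give a short, self-contained proof of their theorem under weaker hypotheses. When normal-ordered photon operators are inserted into the reduced density matrices, the BBGKY hierarchy closes with bounded coefficients, and a Duhamel iteration gives the mean-field limit. The resonance cascade then follows from a plane-wave formula and the Riemann--Lebesgue lemma. No higher energy estimates, Wigner measures, limiting absorption principle or Diophantine condition are needed.
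\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

It has been known since the work of Hepp and Spohn \cite{Hepp,Spohn} that a condensate present at time zero survives the mean-field evolution. Whether a closed quantum system can create a condensate out of a mixed state is a different question. Chen and Mezher \cite{CM2} answered it for trapped bosons that lose energy by emitting photons.

Their proof has two parts. The mean-field limit is derived in \cite{CM2} from estimates on powers of the Hamiltonian, compactness of joint Husimi measures, a Liouville equation in infinite dimensions and a superposition principle. The weak-coupling limit and the condensation of individual orbits are quoted from \cite{CM1}, which uses a limiting absorption principle, frequency-localized dispersive estimates and a Diophantine condition. We prove both parts by elementary means. No result of \cite{CM1,CM2} is used in the proofs.

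\subsection{Condensation and purification along the cascade}

Let $\h=L^2(\R^3)$, with norm $\|\cdot\|$ and inner product linear in the second argument. Let $h_0=-\Delta+V$ be the trap Hamiltonian, with eigenvalues $0\le E_0<E_1<\cdots$ and real orthonormal eigenfunctions $\chi_j$. Its form domain $Y^1$ carries the norm
\[
\|\vfi\|_{Y^1}^2=\sum_{j\ge0}(1+E_j)|\langle\chi_j,\vfi\rangle|^2 .
\]
On the macroscopic time scale, the amplitudes of an orbital $\vfi$ obey the resonance cascade
\begin{equation}\label{eq:cascade}
\partial_TF_j=\sum_{l\ge0}M_{jl}\,|F_l|^2F_j,
\qquad F_j(0)=\langle\chi_j,\vfi\rangle ,
\end{equation}
whose coefficients are given in \eqref{eq:M} below. For a probability measure $\mu_0$ on normalized orbitals we set
\begin{equation}\label{eq:kappa}
\Phi_T(\vfi)=\sum_{j\ge0}F_j(T)\chi_j,
\qquad
\kappa_T=\int\proj{\Phi_T(\vfi)}\,d\mu_0(\vfi).
\end{equation}
Condensation means that $\kappa_T\to\proj{\chi_0}$ in the trace norm $\trn{\cdot}$. Purification means that the entropy $S(\kappa_T)=-\Tr\kappa_T\log\kappa_T$ tends to zero.

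\subsection{The radiative mechanism and earlier work}

Write $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, $d\xi=(2\pi)^{-3}d^3\xi$ and $\omega=|\nabla|$. The cascade arises from the mean-field system
\begin{equation}\label{eq:mf}
\begin{cases}
i\partial_t\vfi_t=\bigl(h_0+\eta^2\,v*|\vfi_t|^2+2\eta\re(w*u_t)\bigr)\vfi_t,\\[2pt]
i\partial_tu_t=\omega u_t+\eta\,w*|\vfi_t|^2,
\end{cases}
\end{equation}
in which $v$ is the pair potential, $w$ the form factor and $\eta>0$ the coupling. Solving the second equation gives
\begin{equation}\label{eq:memory}
2\re(w*u_t)=A_t+\eta\int_0^tK_s*|\vfi_{t-s}|^2\,ds,
\end{equation}
where
\[
A_t=2\re e^{-it\omega}(w*u_0),\qquad
K_s=2\im e^{-is\omega}(w*w)=-2\sin(s\omega)(w*w).
\]
With $L_\nu=v+\int_0^\infty e^{i\nu s}K_s\,ds$, the coefficients of the cascade are
\begin{equation}\label{eq:M}
M_{jl}=-i\langle\chi_j^2,L_0*\chi_l^2\rangle
-i(1-\delta_{jl})\langle\chi_j\chi_l,L_{E_j-E_l}*(\chi_j\chi_l)\rangle .
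\end{equation}
They consist of the direct and exchange Hartree terms, the Lamb shifts, and the Fermi Golden Rule rates
\begin{equation}\label{eq:Gamma}
\Gamma_{jl}=\pi\int\delta\bigl(|\xi|-|E_j-E_l|\bigr)\,|\widehat w(\xi)|^2\,|\widehat{\chi_j\chi_l}(\xi)|^2\,d\xi ;
\end{equation}
see Lemma~\ref{lem:FGR}. In \cite{CM1,CM2} the cascade is the equation for the weak-coupling limit of the amplitudes of \eqref{eq:mf}, so by Theorem~\ref{thm:weak} its solutions are the ones considered here. The formula for the rates in \cite[Theorem~1.2]{CM1} does not display the factor $\pi$, which has no bearing on their positivity.

The cascade, its derivation from \eqref{eq:memory}, and the downward transfer of mass are due to Chen and Mezher \cite{CM1}. Radiation damping of this kind in nonlinear equations goes back to Soffer and Weinstein \cite{SW}. Our treatment of \eqref{eq:memory} combines three classical ideas: weak-coupling limits with an integrable memory kernel, as in Davies \cite{Davies}; averaging without small-divisor estimates, as in \cite{BCM,Huang}; and the decomposition into plane waves \cite{John}.

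Mean-field limits for Nelson-type models were proved by Falconi \cite{Falconi} and by Leopold and Pickl \cite{LP} for coherent or condensed data, and by Ammari and Falconi \cite{AF} for general data. The last work uses Wigner measures and a transport equation, and \cite{CM2} follows that route. We return instead to Spohn's iteration of the BBGKY hierarchy \cite{Spohn}. Closest to our argument are the expansions of Wick observables for number-conserving interactions by Fr\"ohlich, Graffi and Schwarz \cite{FGS} and by Ammari and Nier \cite{AN1,AN2}, and Mori's hierarchy for atoms in a cavity \cite{Mori}, which treats the field through its Husimi function. Here the photon number is not conserved, and the role of the conservation law is taken by a geometric bound on the normal-ordered photon moments (Lemma~\ref{lem:moments}). The first-order case of this bound appears in \cite[Section~2.5]{CM2}.

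\subsection{The microscopic model and its mean-field description}

Let $\cF$ be the bosonic Fock space over $\h$, with vacuum $\Omega_f$, annihilation operators $a_\xi$, number operator $\cN=\int a_\xi^*a_\xi\,d\xi$ and field energy $H_f=\int|\xi|\,a_\xi^*a_\xi\,d\xi$. On $\h^{\otimes N}\otimes\cF$ we consider $H_N^\eta=H_0+I$, where $H_0=\sum_{j=1}^Nh_0^{(j)}+H_f$ and
\[
I=\frac{\eta^2}N\sum_{i<j}v(x_i-x_j)
+\frac\eta{\sqrt N}\sum_{j=1}^N\int\widehat w(\xi)\bigl(e^{-i\xi\cdot x_j}a_\xi^*+e^{i\xi\cdot x_j}a_\xi\bigr)d\xi .
\]
The initial state is
\[
\Psi_{N,0}^\eta=\Theta_N^\eta\otimes W[\sqrt N u_0]\Omega_f,
\qquad W[f]=e^{a^*(f)-a(f)},
\]
where $\Theta_N^\eta\in\h^{\otimes N}$ is a symmetric unit vector. We write $\gamma_{N,t}^{(k),\eta}$ for the $k$-particle marginal of $e^{-itH_N^\eta}\Psi_{N,0}^\eta$.

\begin{hypothesis}\label{hyp}
The data satisfy the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)}]
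\item \textbf{Trap:} $0\le V\in L^1_{\mathrm{loc}}(\R^3)$ and $V(x)\ge c|x|^2-C$ for some $c,C>0$.
\item \textbf{Non-resonance:} With the eigenvalues listed according to multiplicity, $E_j+E_l=E_k+E_m$ only if $(k,m)=(j,l)$ or $(k,m)=(l,j)$.
\item \textbf{Interactions and field:} $v\in L^\infty(\R^3)$ and $w\in W^{3,1}(\R^3)$ are real and even, and $u_0\in W^{3,1}(\R^3)$.
\item \textbf{Initial state:} $\mu_0$ is a Borel probability measure on the unit sphere of $\h$ with $\int\|\vfi\|_{Y^1}^2\,d\mu_0<\infty$. For each $k\ge1$ and each $\eta$ in some interval $(0,\eta_*]$, as $N\to\infty$,
\[
\gamma_{N,0}^{(k),\eta}\rightharpoonup^*\int\proj{\vfi^{\otimes k}}\,d\mu_0(\vfi)
\quad\text{against compact operators.}
\]
\end{enumerate}
\end{hypothesis}

The assumptions of \cite[Theorem~1.1]{CM2} imply Hypothesis~\ref{hyp}. There $V$ is a bounded perturbation of a positive definite quadratic form, the $E_j$ are rationally independent, and $\mu_0$ is supported in a ball of $Y^1$. We do not need the Diophantine condition, the exponential and weighted bounds on the potentials, the smallness of $\eta_*$, or the energy bounds on $\Theta_N^\eta$ that are imposed there.

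By (H1) and comparison with a harmonic oscillator, the spectrum of $h_0$ is discrete and, with $\langle x\rangle=(1+|x|^2)^{1/2}$,
\begin{equation}\label{eq:trap}
\|\langle x\rangle\vfi\|\le C\|\vfi\|_{Y^1},
\qquad \sum_{j\ge0}e^{-\beta E_j}<\infty\quad(\beta>0).
\end{equation}
By (H2) the eigenvalues are simple. By (H3), $|\widehat w|+|\widehat u_0|\le C\langle\xi\rangle^{-3}$, so $w,u_0\in H^{1/2}$ and $\omega^{-1/2}w\in\h$. The self-adjointness of $H_N^\eta$ is recalled in Appendix~\ref{app}.

The nonlinearity in \eqref{eq:mf} is Lipschitz on bounded subsets of $\h\times\h$, because
\[
\|v*\rho\|_{L^\infty}\le\|v\|_{L^\infty}\|\rho\|_{L^1},\qquad
\|w*u\|_{L^\infty}\le\|w\|\|u\|,\qquad
\|w*\rho\|\le\|w\|\|\rho\|_{L^1}.
\]
The potential in the first equation is real, so for data $(\vfi,u_0)$ with $\|\vfi\|=1$ we have
\begin{equation}\label{eq:classical-bound}
\|\vfi_t\|=1,\qquad\|u_t\|\le\|u_0\|+\eta t\|w\|.
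\end{equation}
Picard iteration therefore gives a unique global mild solution $(\vfi_t,u_t)$, which depends continuously on $\vfi$. We set
\[
\Phi_T^\eta(\vfi)=e^{iTh_0/\eta^2}\vfi_{T/\eta^2}.
\]

\subsection{Main results}

The first theorem is \cite[Theorem~1.1]{CM2}, under our weaker hypotheses. It is assembled from the three that follow it, one for each limit.

\begin{theorem}[Condensation from the many-body dynamics]\label{thm:main}
Assume Hypothesis~\ref{hyp}. Then, for every $\tau<\infty$,
\begin{equation}\label{eq:main1}
\lim_{\eta\downarrow0}\lim_{N\to\infty}\sup_{0\le T\le\tau}
\trn{e^{iTh_0/\eta^2}\gamma_{N,T/\eta^2}^{(1),\eta}e^{-iTh_0/\eta^2}-\kappa_T}=0 .
\end{equation}
Assume in addition that
\begin{equation}\label{eq:positivity}
\langle\chi_0,\vfi\rangle\ne0\ \text{ for $\mu_0$-almost every $\vfi$},
\qquad\Gamma_{0l}>0\ \text{ for all $l\ge1$}.
\end{equation}
Then $S(\kappa_T)\to0$ as $T\to\infty$, and
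\begin{equation}\label{eq:main2}
\lim_{T\to\infty}\lim_{\eta\downarrow0}\lim_{N\to\infty}
\trn{e^{iTh_0/\eta^2}\gamma_{N,T/\eta^2}^{(1),\eta}e^{-iTh_0/\eta^2}-\proj{\chi_0}}=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\kappa_T^\eta=\int\proj{\Phi_T^\eta(\vfi)}\,d\mu_0$. By Theorem~\ref{thm:mf} with $k=1$ and $t_0=\tau/\eta^2$, the inner limit in \eqref{eq:main1} exists and equals
\[
\sup_{T\le\tau}\trn{\kappa_T^\eta-\kappa_T}
\le2\int\sup_{T\le\tau}\|\Phi_T^\eta(\vfi)-\Phi_T(\vfi)\|\,d\mu_0(\vfi).
\]
This tends to zero by Theorem~\ref{thm:weak} and dominated convergence. For the same reasons, the two inner limits in \eqref{eq:main2} give $\trn{\kappa_T-\proj{\chi_0}}$. Now apply Theorem~\ref{thm:entropy}.
\end{proof}

\begin{theorem}[Ground-state selection and decay of the entropy]\label{thm:entropy}
Assume Hypothesis~\ref{hyp} and \eqref{eq:positivity}. Then $\Tr\kappa_T=1$ for all $T\ge0$, and
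\[
\lim_{T\to\infty}\trn{\kappa_T-\proj{\chi_0}}=0,\qquad\lim_{T\to\infty}S(\kappa_T)=0 .
\]
\end{theorem}

\begin{proof}
Fix a unit vector $\vfi\in Y^1$ with $\langle\chi_0,\vfi\rangle\ne0$, and put $p_j=|F_j|^2$. By Theorem~\ref{thm:weak}, $\sum_jp_j=1$, and $\sum_jE_jp_j$ is bounded uniformly in $T$. By \eqref{eq:cascade} and Lemma~\ref{lem:FGR}, each $p_l$ is Lipschitz on $[0,\infty)$ and
\[
\partial_Tp_0=2p_0\sum_{l\ge1}\Gamma_{0l}\,p_l\ge0 .
\]
Hence $2p_0(0)\Gamma_{0l}\int_0^\infty p_l\,dT\le1$ for every $l\ge1$. An integrable Lipschitz function tends to zero, so $p_l(T)\to0$. The energy bound gives $\sum_{l>n}p_l\le C/E_{n+1}$ uniformly in $T$, and therefore $p_0(T)\to1$. By dominated convergence,
\[
\trn{\kappa_T-\proj{\chi_0}}\le2\int\sqrt{1-p_0(T)}\,d\mu_0\longrightarrow0 .
\]

For the entropy we use the standard comparison with Gibbs weights \cite{Wehrl}. Let $\bar p_j=\int p_j\,d\mu_0=\langle\chi_j,\kappa_T\chi_j\rangle$. By \eqref{eq:cascade-bounds} and (H4), $\sum_jE_j\bar p_j\le B$ for a constant $B$ independent of $T$. The function $f(p)=-p\log p$ is concave, and $f(p)\le ap+e^{-a}$ for all real $a$. Jensen's inequality gives, for every $\beta>0$ and $n\ge0$,
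\[
0\le S(\kappa_T)\le\sum_{j\ge0}f(\bar p_j)\le\sum_{j\le n}f(\bar p_j)+\beta B+\sum_{j>n}e^{-\beta E_j}.
\]
The finite sum tends to zero as $T\to\infty$, since $\bar p_j\to\delta_{j0}$. Then let $n\to\infty$, using \eqref{eq:trap}, and finally $\beta\to0$.
\end{proof}

\begin{theorem}[Mean-field limit for de Finetti data]\label{thm:mf}
Assume Hypothesis~\ref{hyp} and fix $\eta\in(0,\eta_*]$. For all $k\ge1$ and $t_0<\infty$,
\[
\lim_{N\to\infty}\sup_{0\le t\le t_0}
\trn{\gamma_{N,t}^{(k),\eta}-\int\proj{\vfi_t^{\otimes k}}\,d\mu_0(\vfi)}=0 .
\]
\end{theorem}

The proof is given in Section~\ref{sec:mf}. Factorized data, as in \cite[Theorem~1.3]{CM2}, correspond to a Dirac mass $\mu_0$.

\begin{theorem}[Weak-coupling limit]\label{thm:weak}
Assume \textup{(H1)--(H3)}, and let $\vfi\in Y^1$ with $\|\vfi\|=1$. Then \eqref{eq:cascade} has a unique solution $F\in C^1([0,\infty);\ell^2)$, which depends continuously on $\vfi$ in the norm of $\h$. There is a constant $C_*$, depending only on $v$, $w$ and $u_0$, such that
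\begin{equation}\label{eq:cascade-bounds}
\|\Phi_T(\vfi)\|=1,\qquad\|\Phi_T(\vfi)\|_{Y^1}^2\le\|\vfi\|_{Y^1}^2+C_*\qquad(T\ge0).
\end{equation}
Moreover, for every $\tau<\infty$,
\[
\lim_{\eta\downarrow0}\sup_{0\le T\le\tau}\|\Phi_T^\eta(\vfi)-\Phi_T(\vfi)\|=0 .
\]
\end{theorem}

The proof is given in Section~\ref{sec:weak}. It yields no rate. The paper \cite{CM1} also covers subquadratic traps and macroscopic times of order $\log(1/\eta)$; neither is part of \cite[Theorem~1.1]{CM2}, and we do not treat them.

\subsection{Strategy of the proof}

\begin{enumerate}
\item \textbf{Closing the hierarchy.} We apply $p$ annihilation operators to the ket and $q$ to the bra before taking the partial trace. The resulting marginals have norm at most $R^{p+q}$. Up to $O(N^{-1})$ they solve a linear hierarchy with bounded coefficients, which the classical moments solve exactly. Iterating the equation for the difference shows that it vanishes in the limit.

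\item \textbf{Integrable memory.} Energy conservation bounds the second spatial moment of $|\vfi_t|^2$ for all times. Against this weight, $A_t$ and $K_t$ are integrable in $t$.

\item \textbf{Averaging.} These bounds make the orbits $\Phi^\eta$ relatively compact, and allow us to take the limit at one fixed delay $s$ at a time. For fixed $s$ the nonlinearity is a bounded trilinear form on $\h$. It can be truncated to finitely many modes, and the Riemann--Lebesgue lemma applies.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:mf} carries out the first step and Section~\ref{sec:weak} the other two. The two sections are independent. Appendix~\ref{app} settles the domain questions.

\section{The normal-ordered BBGKY hierarchy}\label{sec:mf}

In this section $\eta$ and $t_0$ are fixed, $0\le t\le t_0$, and
\[
R=1+\|u_0\|+\eta t_0\|w\| .
\]
We omit the superscript $\eta$.

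\subsection{Interaction picture and a priori bounds}

Let $\psi_t=e^{itH_0}e^{-itH_N}\Psi_{N,0}$ and $b_\xi=N^{-1/2}a_\xi$. Define the particle operators
\begin{align*}
v_{ij}&=e^{it(h_0^{(i)}+h_0^{(j)})}\,v(x_i-x_j)\,e^{-it(h_0^{(i)}+h_0^{(j)})},\\
g(\xi)&=e^{it|\xi|}\,\widehat w(\xi)\,e^{ith_0}e^{-i\xi\cdot x}e^{-ith_0},
\end{align*}
whose dependence on $t$ is suppressed. Their operator norms are $\|v\|_{L^\infty}$ and $|\widehat w(\xi)|$. If $g_j$ denotes $g$ acting on the $j$-th particle, then $I_t=e^{itH_0}Ie^{-itH_0}$ is given by
\[
I_t=\frac{\eta^2}N\sum_{i<j}v_{ij}+\eta\sum_{j=1}^NB_j,
\qquad
B_j=\int\bigl(g_j(\zeta)b_\zeta^*+g_j(\zeta)^*b_\zeta\bigr)d\zeta .
\]
By Lemma~\ref{lem:domain}, $\psi_t$ is $C^1$ in the graph norm of every power of $\cN$, and $i\partial_t\psi_t=I_t\psi_t$. This justifies the manipulations with $b_\xi$ and $b_\xi^*$ below.

For $\uxi=(\xi_1,\dots,\xi_p)$, let $\uxi_{\hat\imath}$ be the same list with $\xi_i$ removed, and put
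\[
\psi_t^p(\uxi)=b_{\xi_1}\cdots b_{\xi_p}\psi_t,\qquad
\psi_t^p\in L^2\bigl(\R^{3p};\h^{\otimes N}\otimes\cF\bigr).
\]
These vectors are symmetric in the particles. The canonical commutation relations give $b_\xi I_t=I_tb_\xi+\frac\eta N\sum_jg_j(\xi)$, and hence
\begin{equation}\label{eq:psip}
i\partial_t\psi^p_t(\uxi)=I_t\psi^p_t(\uxi)+\frac\eta N\sum_{i=1}^p\sum_{j=1}^Ng_j(\xi_i)\,\psi_t^{p-1}(\uxi_{\hat\imath}).
\end{equation}
Since the field is initially coherent,
\begin{equation}\label{eq:coherent}
\psi_0^p(\uxi)=\widehat u_0(\xi_1)\cdots\widehat u_0(\xi_p)\,\Psi_{N,0}.
\end{equation}

\begin{lemma}[Photon moments]\label{lem:moments}
For all $N\ge1$ and $p\ge0$,
\[
\|\psi_t^p\|\le(\|u_0\|+\eta t\|w\|)^p\le R^p .
\]
\end{lemma}

\begin{proof}
The operator $I_t$ is symmetric, and the last term of \eqref{eq:psip} has norm at most $p\eta\|w\|\|\psi_t^{p-1}\|$. Therefore
\[
\|\psi_t^p\|\le\|u_0\|^p+p\eta\|w\|\int_0^t\|\psi_s^{p-1}\|\,ds .
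\]
The claim follows by induction from $\|\psi_t^0\|=1$.
\end{proof}

\subsection{Marginals with photon insertions}

For $1\le k\le N$ and $p,q\ge0$, define
\[
\gamma_N^{k,p,q}(t;\uxi;\uxi')=\Tr_{k+1,\dots,N;\cF}\,|\psi_t^p(\uxi)\rangle\langle\psi_t^q(\uxi')| .
\]
We measure these functions in the norm of $L^2(\R^{3p}\times\R^{3q};\mathfrak S_1(\h^{\otimes k}))$. The partial trace is a contraction in trace norm, so Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:gamma-bound}
\|\gamma_N^{k,p,q}(t)\|\le R^{p+q}.
\end{equation}
The member $\gamma_N^{k,0,0}(t)$ is $\gamma_{N,t}^{(k)}$ conjugated by $(e^{ith_0})^{\otimes k}$.

For a family $\gamma=(\gamma^{k,p,q})$ of such functions, let
\begin{equation}\label{eq:B}
\begin{aligned}
(\cB_t\gamma)^{k,p,q}(\uxi;\uxi')
={}&\eta^2\sum_{j=1}^k\Tr_{k+1}\bigl[v_{j,k+1},\gamma^{k+1,p,q}(\uxi;\uxi')\bigr]\\
&+\eta\sum_{j=1}^k\int\bigl[g_j(\zeta)^*,\gamma^{k,p+1,q}(\zeta,\uxi;\uxi')\bigr]d\zeta\\
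&+\eta\sum_{j=1}^k\int\bigl[g_j(\zeta),\gamma^{k,p,q+1}(\uxi;\zeta,\uxi')\bigr]d\zeta\\
&+\eta\sum_{i=1}^p\Tr_{k+1}\bigl(g_{k+1}(\xi_i)\,\gamma^{k+1,p-1,q}(\uxi_{\hat\imath};\uxi')\bigr)\\
&-\eta\sum_{i=1}^q\Tr_{k+1}\bigl(\gamma^{k+1,p,q-1}(\uxi;\uxi'_{\hat\imath})\,g_{k+1}(\xi_i')^*\bigr).
\end{aligned}
\end{equation}
Put
\[
|\gamma|_n=\max_{k+p+q\le n}R^{-p-q}\|\gamma^{k,p,q}\| .
\]
Each line of \eqref{eq:B} raises $k+p+q$ by at most one. Using $\int|\widehat w|^2d\xi=\|w\|^2$, and the Cauchy--Schwarz inequality in $\zeta$ for the second and third lines, we find
\begin{equation}\label{eq:B-bound}
|\cB_t\gamma|_n\le C_1n\,|\gamma|_{n+1},
\qquad C_1=2\eta^2\|v\|_{L^\infty}+4\eta R\|w\| .
\end{equation}

\begin{lemma}[The quantum hierarchy]\label{lem:quantum}
For each $n$ there is a constant $c_n$ such that, for all $N>n$ and $t\le t_0$,
\[
|i\partial_t\gamma_N-\cB_t\gamma_N|_n\le\frac{c_n}N .
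\]
\end{lemma}

\begin{proof}
Differentiate $\gamma_N^{k,p,q}$ using \eqref{eq:psip}. The operators $B_j$ with $j>k$ and $v_{ij}$ with $i,j>k$ are symmetric and act only on traced variables, so they drop out. Three kinds of terms remain.

\emph{Pair interactions.} By particle symmetry, the pairs with exactly one index at most $k$ give $1-k/N$ times the first line of \eqref{eq:B}. The pairs with both indices at most $k$ give $\frac{\eta^2}N\sum_{i<j\le k}[v_{ij},\gamma_N^{k,p,q}]$.

\emph{Field operators.} Let $j\le k$, and let $O$ be a bounded operator on the first $k$ particles. It commutes with $b_\zeta$. Moving each creation operator to the other side of the inner product, we get
\begin{multline*}
\langle\psi^q,OB_j\psi^p\rangle-\langle B_j\psi^q,O\psi^p\rangle\\
=\int\Bigl(\langle\psi^q,[O,g_j(\zeta)^*]\,b_\zeta\psi^p\rangle
+\langle b_\zeta\psi^q,[O,g_j(\zeta)]\,\psi^p\rangle\Bigr)d\zeta .
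\end{multline*}
Multiplied by $\eta$ and summed over $j\le k$, this is the trace of $O$ against the second and third lines of \eqref{eq:B}.

\emph{Sources.} In the last term of \eqref{eq:psip}, and in its analogue for $\psi^q$, the indices $j>k$ give $1-k/N$ times the fourth and fifth lines of \eqref{eq:B}. The indices $j\le k$ give
\[
\frac\eta N\sum_{j=1}^k\Bigl(\sum_{i=1}^pg_j(\xi_i)\,\gamma_N^{k,p-1,q}(\uxi_{\hat\imath};\uxi')
-\sum_{i=1}^q\gamma_N^{k,p,q-1}(\uxi;\uxi'_{\hat\imath})\,g_j(\xi_i')^*\Bigr).
\]

Thus $i\partial_t\gamma_N^{k,p,q}-(\cB_t\gamma_N)^{k,p,q}$ is $N^{-1}$ times a sum of terms whose number and norms are bounded independently of $N$, by \eqref{eq:gamma-bound}.
\end{proof}

\subsection{The classical hierarchy and the mean-field limit}

For the solution of \eqref{eq:mf} with data $(\vfi,u_0)$, let $z_t=e^{ith_0}\vfi_t$ and $\alpha_t(\xi)=e^{it|\xi|}\widehat u_t(\xi)$. These functions are $C^1$ with values in $L^2$. With $\Pi_t=\proj{z_t}$, the system \eqref{eq:mf} gives
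\begin{equation}\label{eq:classical}
\begin{aligned}
i\partial_t\Pi_t&=\eta^2\Tr_2[v_{12},\Pi_t\otimes\Pi_t]
+\eta\int\bigl[\alpha_t(\zeta)g(\zeta)^*+\overline{\alpha_t(\zeta)}g(\zeta),\Pi_t\bigr]d\zeta,\\
i\partial_t\alpha_t(\xi)&=\eta\Tr\bigl(g(\xi)\Pi_t\bigr).
\end{aligned}
\end{equation}
Define
\[
\gamma_\infty^{k,p,q}(t;\uxi;\uxi')
=\int\prod_{i=1}^p\alpha_t(\xi_i)\prod_{i=1}^q\overline{\alpha_t(\xi_i')}\;\Pi_t^{\otimes k}\,d\mu_0(\vfi).
\]
Differentiate the integrand by the Leibniz rule and use \eqref{eq:classical}. The factors $\Pi_t$ produce the first three lines of \eqref{eq:B}, the factors $\alpha_t$ the fourth, and the factors $\overline{\alpha_t}$ the fifth. By \eqref{eq:classical-bound} all these terms are bounded uniformly in $\vfi$. Hence
\begin{equation}\label{eq:classical-hierarchy}
i\partial_t\gamma_\infty=\cB_t\gamma_\infty,\qquad|\gamma_\infty(t)|_n\le1 .
\end{equation}

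\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Let
\[
D_n(t)=\limsup_{N\to\infty}\ \sup_{0\le s\le t}|\gamma_N(s)-\gamma_\infty(s)|_n .
\]
Then $D_n\le2$, and it suffices to show that $D_n(t_0)=0$ for all $n$.

\emph{Step 1: Time zero.} For a density matrix $\gamma$ and an orthogonal projection $P$, write $\gamma-P\gamma P=(1-P)\gamma+P\gamma(1-P)$. The Cauchy--Schwarz inequality gives
\[
\trn{\gamma-P\gamma P}\le2\sqrt{1-\Tr P\gamma}\,.
\]
The limit in (H4) has trace one. Choosing $P$ of finite rank with $\Tr P\gamma$ close to one for this limit, we see that the convergence in (H4) holds in trace norm. By \eqref{eq:coherent}, $D_n(0)=0$ for all $n$.

\emph{Step 2: Iteration.} Suppose that $D_n(t_1)=0$ for all $n$. Subtract \eqref{eq:classical-hierarchy} from the equation in Lemma~\ref{lem:quantum} and integrate from $t_1$. By \eqref{eq:B-bound} and Fatou's lemma for the limit superior,
\[
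D_n(t)\le C_1n\int_{t_1}^tD_{n+1}(s)\,ds\qquad(t_1\le t\le t_0).
\]
Iterating $m$ times gives
\[
D_n(t)\le2\binom{n+m-1}{m}\bigl(C_1(t-t_1)\bigr)^m\le2^n\bigl(2C_1(t-t_1)\bigr)^m .
\]
Letting $m\to\infty$, we obtain $D_n(t)=0$ for all $n$ whenever $2C_1(t-t_1)<1$. Finitely many such steps cover $[0,t_0]$.
\end{proof}

\section{The weak-coupling limit}\label{sec:weak}

In this section $0<\eta\le1$, $\vfi\in Y^1$ is a unit vector, and $P_n$ is the projection onto the span of $\chi_0,\dots,\chi_n$.

\subsection{The energy bound}

\begin{lemma}[Uniform confinement]\label{lem:energy}
There is a constant $C_*$, depending only on $v$, $w$ and $u_0$, such that $\|\vfi_t\|_{Y^1}^2\le\|\vfi\|_{Y^1}^2+C_*$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Consider the energy
\[
\mathcal E(f,u)=\|h_0^{1/2}f\|^2+\|\omega^{1/2}u\|^2
+\frac{\eta^2}2\langle|f|^2,v*|f|^2\rangle+2\eta\re\langle u,w*|f|^2\rangle .
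\]
If $\|f\|\le1$, the sum of the last two terms is at most $\|\omega^{1/2}u\|^2+c$ in modulus, where $c=\frac12\|v\|_{L^\infty}+\|\omega^{-1/2}w\|^2$.

Let $(\vfi_t^n,u_t^n)$ solve \eqref{eq:mf} with $P_n$ applied to the right-hand side of the first equation, and with data $(P_n\vfi,u_0)$. Then $\vfi_t^n$ is $C^1$ in the finite-dimensional range of $P_n$, and $e^{it\omega}u_t^n$ is $C^1$ in $H^{1/2}$. Direct differentiation shows that $\|\vfi_t^n\|$ and $\mathcal E(\vfi_t^n,u_t^n)$ are constant. Hence
\[
\|\vfi_t^n\|_{Y^1}^2\le\|\vfi\|_{Y^1}^2+C_*,\qquad C_*=2\|\omega^{1/2}u_0\|^2+2c .
\]
The nonlinearity is Lipschitz on bounded subsets of $\h\times\h$, and $P_n\to1$ strongly. Gronwall's inequality therefore gives $\vfi_t^n\to\vfi_t$ in $\h$ for each $t$. The bound passes to the limit by Fatou's lemma.
\end{proof}

\subsection{Local decay and the Fermi Golden Rule}

\begin{lemma}[Local decay]\label{lem:decay}
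For each $t\ge0$ the functions $A_t$ and $K_t$ are bounded. There is a function $\Lambda\in L^1(0,\infty)$ such that
\begin{equation}\label{eq:decay}
|A_t(x)|+|K_t(x)|\le\Lambda(t)\langle x\rangle^2 ,
\end{equation}
and
\begin{equation}\label{eq:CK}
C_K:=\sup_x\int_0^\infty|K_s(x)|\,ds<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be $w*u_0$ or $w*w$. Then $f\in W^{6,1}$, so $f_1=(1-\Delta)^2f\in L^1$. Writing the Fourier integral in polar coordinates $\xi=r\theta$, we obtain
\[
(e^{-it\omega}f)(x)=\int_{\R^3}\int_{S^2}f_1(y)\,G\bigl(\theta\cdot(x-y)-t\bigr)\,d\theta\,dy,
\]
where
\[
G(s)=\frac1{(2\pi)^3}\int_0^\infty e^{irs}\frac{r^2}{(1+r^2)^2}\,dr .
\]
Two integrations by parts, which produce no boundary terms, show that $|G(s)|\le C\langle s\rangle^{-2}$. This proves boundedness and \eqref{eq:CK}. By Peetre's inequality,
\[
\langle\theta\cdot(x-y)-t\rangle^{-2}\le2\langle x\rangle^2\langle\theta\cdot y+t\rangle^{-2}.
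\]
The function $t\mapsto\iint|f_1(y)|\langle\theta\cdot y+t\rangle^{-2}\,d\theta\,dy$ is integrable, and \eqref{eq:decay} follows.
\end{proof}

\begin{lemma}[The cascade coefficients]\label{lem:FGR}
For all $j,l\ge0$,
\[
|M_{jl}|\le2(\|v\|_{L^\infty}+C_K),\qquad\re M_{jl}=\sgn(l-j)\,\Gamma_{jl}.
\]
\end{lemma}

\begin{proof}
The bound follows from $\|L_\nu\|_{L^\infty}\le\|v\|_{L^\infty}+C_K$ and $\|\chi_j\chi_l\|_{L^1}\le1$. Since $L_0$ is real, the first term of \eqref{eq:M} is imaginary. Let $j\ne l$, $\rho=\chi_j\chi_l$ and $\nu=E_j-E_l$. Then
\[
\re M_{jl}=\int_0^\infty\sin(\nu s)\langle\rho,K_s*\rho\rangle\,ds,
\qquad
\langle\rho,K_s*\rho\rangle=-2\int_0^\infty\sin(sr)\,\sigma(r)\,dr,
\]
where $\sigma(r)=(2\pi)^{-3}r^2\int_{S^2}|\widehat w\,\widehat\rho\,|^2(r\theta)\,d\theta$. The odd extension of $\sigma$ is continuous and integrable, and its Fourier transform is integrable by \eqref{eq:CK}. Fourier inversion gives $\re M_{jl}=-\pi\sgn(\nu)\,\sigma(|\nu|)$. By \eqref{eq:Gamma}, $\pi\sigma(|\nu|)=\Gamma_{jl}$.
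\end{proof}

\subsection{Averaging and convergence to the cascade}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix $\tau<\infty$ and put $F_j^\eta(T)=\langle\chi_j,\Phi_T^\eta\rangle$. Constants $C_j$ may depend on $j$ and $\vfi$, but not on $\eta$ or on time.

\emph{Step 1: Compactness.} For a kernel $K\in L^\infty$ and a delay $s\ge0$, define
\[
Q_j^\eta[K,s](S)=e^{iE_jt}\bigl\langle\chi_j,(K*|\vfi_{t-s}|^2)\,\vfi_t\bigr\rangle,
\qquad t=S/\eta^2,
\]
if $t\ge s$, and $Q_j^\eta[K,s](S)=0$ otherwise. By \eqref{eq:mf} and \eqref{eq:memory},
\begin{equation}\label{eq:Feta}
F_j^\eta(T)=\langle\chi_j,\vfi\rangle+r_j^\eta(T)
-i\int_0^T\Bigl(Q_j^\eta[v,0](S)+\int_0^\infty Q_j^\eta[K_s,s](S)\,ds\Bigr)dS,
\end{equation}
where
\[
r_j^\eta(T)=-i\eta\int_0^{T/\eta^2}e^{iE_jt}\langle\chi_j,A_t\vfi_t\rangle\,dt .
\]
By Lemma~\ref{lem:energy} and \eqref{eq:trap}, $\|\langle x\rangle\vfi_t\|$ is bounded uniformly in $t$ and $\eta$. Hence \eqref{eq:decay} gives $|r_j^\eta|\le C_j\eta$. Since $\langle x-y\rangle^2\le2\langle x\rangle^2\langle y\rangle^2$, it also gives
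\begin{equation}\label{eq:dominated}
|Q_j^\eta[K_s,s](S)|\le2\Lambda(s)\,\|\langle x\rangle\chi_j\|\,\|\langle x\rangle\vfi_t\|\,\|\langle x\rangle\vfi_{t-s}\|^2\le C_j\Lambda(s).
\end{equation}
Moreover $|Q_j^\eta[v,0]|\le\|v\|_{L^\infty}$. Thus $F_j^\eta-r_j^\eta$ is Lipschitz in $T$, uniformly in $\eta$. Lemma~\ref{lem:energy} also gives $\|(1-P_n)\Phi_T^\eta\|^2\le C/E_{n+1}$ uniformly in $T$ and $\eta$.

By the Arzel\`a--Ascoli theorem and a diagonal argument in $j$, every sequence $\eta\to0$ has a subsequence along which $\Phi^\eta$ converges in $C([0,\tau];\h)$. Call the limit $\Phi_T=\sum_jF_j(T)\chi_j$. It satisfies \eqref{eq:cascade-bounds}, by Lemma~\ref{lem:energy} and Fatou's lemma. In the next two steps $\eta\to0$ along this subsequence.

\emph{Step 2: Averaging at a fixed delay.} We claim that, for fixed $K\in L^\infty$, $s\ge0$ and $T\le\tau$,
\begin{equation}\label{eq:average}
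\lim_{\eta\to0}\int_0^TQ_j^\eta[K,s](S)\,dS=\sum_{l\ge0}m_{jl}[K,s]\int_0^T|F_l|^2F_j\,dS,
\end{equation}
where
\[
m_{jl}[K,s]=\langle\chi_j^2,K*\chi_l^2\rangle
+(1-\delta_{jl})\,e^{is(E_j-E_l)}\langle\chi_j\chi_l,K*(\chi_j\chi_l)\rangle .
\]
Indeed, with $t=S/\eta^2\ge s$ we have
\[
\vfi_t=e^{-ith_0}\Phi_S^\eta,\qquad\vfi_{t-s}=e^{-i(t-s)h_0}\Phi^\eta_{S-\eta^2s},
\]
and both $\Phi_S^\eta$ and $\Phi_{S-\eta^2s}^\eta$ converge uniformly to $\Phi_S$. Also,
\[
\bigl|\langle\chi_j,(K*(\overline{f_1}f_2))f_3\rangle\bigr|\le\|K\|_{L^\infty}\|f_1\|\|f_2\|\|f_3\| .
\]
So, for $n\ge j$, we may replace both vectors by $P_n\Phi_S$ and include the interval $0\le S<\eta^2s$. This changes the integral in \eqref{eq:average} by at most
\[
3\tau\|K\|_{L^\infty}\sup_{S\le\tau}\|(1-P_n)\Phi_S\|+o(1)\qquad(\eta\to0).
\]
After the replacement, the integral is the finite sum
\[
\sum_{k,l,m\le n}e^{is(E_m-E_l)}\langle\chi_j\chi_k,K*(\chi_l\chi_m)\rangle
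\int_0^Te^{i(E_j+E_l-E_k-E_m)S/\eta^2}F_k\overline{F_l}F_m\,dS .
\]
By the Riemann--Lebesgue lemma, the terms with $E_j+E_l\ne E_k+E_m$ tend to zero. By (H2), the others have $(k,m)=(j,l)$ or $(k,m)=(l,j)$. They add up to the part $l\le n$ of the right-hand side of \eqref{eq:average}. Since $|m_{jl}[K,s]|\le2\|K\|_{L^\infty}$ and $\Phi([0,\tau])$ is compact in $\h$, letting $n\to\infty$ proves the claim.

\emph{Step 3: Identification and uniqueness.} By \eqref{eq:dominated}, dominated convergence in $s$ allows us to insert \eqref{eq:average} into \eqref{eq:Feta}. By \eqref{eq:CK}, $\int_0^\infty|m_{jl}[K_s,s]|\,ds\le2C_K$, so the sum over $l$ commutes with the integral over $s$. Finally, \eqref{eq:M} says that
\[
M_{jl}=-i\Bigl(m_{jl}[v,0]+\int_0^\infty m_{jl}[K_s,s]\,ds\Bigr).
\]
Hence $F$ solves the integrated form of \eqref{eq:cascade} on $[0,\tau]$.

By Lemma~\ref{lem:FGR}, the right-hand side of \eqref{eq:cascade} is Lipschitz on bounded subsets of $\ell^2$. The solution is therefore $C^1$ and unique, and it depends continuously on its initial value. In particular, all subsequences have the same limit, so the whole family $\Phi^\eta$ converges. Since $\tau$ was arbitrary, the solution is global.
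\end{proof}

\appendix

\section{Self-adjointness and regularity of the evolution}\label{app}

\begin{lemma}\label{lem:domain}
For fixed $N$ and $\eta$, the operator $H_N=H_0+I$ is self-adjoint on $\cD(H_0)$. The vector $\psi_t=e^{itH_0}e^{-itH_N}\Psi_{N,0}$ is $C^1$ in the graph norm of $\cN^m$ for every $m$, and $i\partial_t\psi_t=I_t\psi_t$.
\end{lemma}

\begin{proof}
We use the standard relations
\[
\|a(f)\psi\|\le\|f\|\,\|\cN^{1/2}\psi\|,\qquad
\|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|H_f^{1/2}\psi\|,
\]
and $\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2$, at fixed particle positions. They show that the self-adjoint operator $I$, a bounded perturbation of a direct integral of field operators, is defined on both $\cD(\cN^{1/2})$ and $\cD(H_f^{1/2})$. They also show that $I$ is infinitesimally $H_0$-bounded. The Kato--Rellich theorem gives the first assertion.

Next, $\|I_t\psi\|\le C\|(\cN+1)^{1/2}\psi\|$ with $C$ depending on $N$, and $I_t$ changes the photon number by at most one. Consider the Dyson series
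\[
\widetilde\psi_t=\sum_{n\ge0}(-i)^n\int_{0\le t_n\le\dots\le t_1\le t}I_{t_1}\cdots I_{t_n}\Psi_{N,0}\,dt_1\cdots dt_n .
\]
The $l$-photon component of $\Psi_{N,0}$ has norm at most $C^l/\sqrt{l!}$. Its contribution to the $n$-th term has at most $l+n$ photons. On a bounded time interval, that contribution has norm at most
\[
\frac{(Ct)^n}{n!}\sqrt{\frac{(l+n)!}{l!}}\,\frac{C^l}{\sqrt{l!}}\le\frac{(C')^{l+n}}{\sqrt{l!\,n!}},
\]
because $(l+n)!\le2^{l+n}\,l!\,n!$. The series therefore converges locally uniformly in the graph norm of every $\cN^m$. As $I_t$ is strongly continuous from $\cD(\cN^{m+1})$ to $\cD(\cN^m)$, the sum is $C^1$ in these norms and solves $i\partial_t\widetilde\psi_t=I_t\widetilde\psi_t$.

For $\chi\in\cD(H_0)$, the vector $\chi(t)=e^{itH_0}e^{-itH_N}\chi$ is $C^1$ and solves the same equation. Since $I_t$ is symmetric, $\langle\chi(t),\widetilde\psi_t\rangle$ is constant. Such $\chi$ are dense, so $\widetilde\psi_t=\psi_t$.
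\end{proof}

\end{document}
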